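\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\Ql}{\overline{\mathbb Q}_l}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\LG}{\check G}
\newcommand{\LB}{\check B}
\newcommand{\LT}{\check T}
\newcommand{\LU}{\check U}
\newcommand{\Lg}{\check{\mathfrak g}}
\newcommand{\n}{\mathfrak n}
\newcommand{\Nt}{\widetilde{\mathcal N}}
\newcommand{\Nh}{\widehat{\mathcal N}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\fP}{{}^f\mathcal P}
\newcommand{\fW}{{}^fW}
\newcommand{\DIW}{D_{\mathcal{IW}}}
\newcommand{\PIW}{\mathcal P_{\mathcal{IW}}}
\newcommand{\pH}{{}^pH}
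\newcommand{\Fb}{\bar F}
\newcommand{\Ft}{\widetilde F}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\coker}{coker}

\title[An inductive proof of the Arkhipov--Bezrukavnikov equivalence]
{Affine flags and the Springer resolution:\\ an inductive proof of the
Arkhipov--Bezrukavnikov equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arkhipov and Bezrukavnikov identified the derived category of equivariant
coherent sheaves on the Springer resolution with the anti-spherical and
Iwahori--Whittaker categories of the dual group. We give a short proof of their
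theorem, including the construction of the functor. Full faithfulness is proved
by descending induction on the height of a weight, starting from one computation
on a projective line. We do not use the tilting property of central sheaves, the
regular quotient, the weight filtration of nearby cycles, or vanishing theorems
for dominant line bundles on the Springer resolution.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Setting and background}
Let $G$ be a simple algebraic group over $k=\overline{\mathbb F}_p$. Fix a
maximal torus and a Borel subgroup $T\subset B$, and let $I\subset G(k[[t]])$ be
the preimage of $B$. Write $\pi:\Fl\to\Gr$ for the projection from the affine
flag variety to the affine Grassmannian. Let $D(\Fl)$ be the bounded
constructible derived category of $\Ql$-sheaves, $l\ne p$, and let
$D_I\supset\cP_I$ be the $I$-equivariant derived category and its perverse heart.
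Convolution $*$ makes $D_I$ a monoidal category, with unit $\delta$, acting on
$D(\Fl)$ from the right.

Let $\LG$ be the dual group over $\Ql$, and $\LB=\LT\LU$ the Borel subgroup whose
roots are \emph{negative}. Put $\n=\mathrm{Lie}\,\LU$ and
$\Nt=\LG\times^{\LB}\n$. We freely identify
\[
D^{\LG}(\Nt):=D^b\Coh^{\LG}(\Nt)=D^b\Coh^{\LB}(\n).
\]
The main theorem of \cite{AB} describes two categories of sheaves on $\Fl$ as
$D^{\LG}(\Nt)$. It is restated below as Theorems \ref{T1}--\ref{T3}, and our
purpose is to prove it more simply.

\subsubsection{Earlier proofs}
In \cite{AB}, full faithfulness comes from a dimension count with three inputs.
The first is that Whittaker averages of central sheaves are tilting, which is
reduced to minuscule and quasi-minuscule representations. The second is the
Tannakian description of the regular quotient of $\cP_I$ from \cite{B1}, where
regularity of the monodromy rests on Gabber's weight--monodromy theorem. The third
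is the computation of the cohomology of dominant line bundles on $\Nt$. The book
\cite{AR} and the mixed characteristic version \cite{ALWY} follow this plan; see
also \cite{BRR} for modular coefficients. Dhillon and Taylor \cite{DT} replace the
regular quotient by a deformation argument reducing to semisimple rank one, but
still use the tilting property and weight filtrations. Taylor \cite{T} has given a
microlocal proof of the tilting property.

We use none of the three inputs. Apart from standard sheaf theory and homological
algebra, we quote the geometric Satake equivalence \cite{MV}, Gaitsgory's
construction of central sheaves (\S\ref{functor}), and an elementary theorem on
finite tensor categories (\S\ref{comparison}). No statement of \cite{AB} is
assumed. Its supplementary results, on tilting, Frobenius and Whittaker integrals,
are not reproved.

\subsubsection{The argument in brief}
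Both categories are generated by objects indexed by weights: the line bundles
$\cO(\lambda)$ and their images $\cW_\lambda$. One has to compare
$\Hom^\bullet(\cO,\cO(\lambda))$ with $\Hom^\bullet(\cW_0,\cW_\lambda)$. If
$\lambda\neq0$ has nonnegative height, both vanish for trivial reasons. To go down
in height we use a sheaf supported on a simple root hyperplane of $\n$, of degree
$-1$ along the corresponding lines in $\LG/\LB$. It has no cohomology. Its image is
pulled back from a partial flag variety, so it is orthogonal to $\cW_0$. Both
properties survive tensoring with a representation of $\LG$, the second by
centrality, and this gives enough objects for the induction. The one point that is
not formal is that the functor does not kill the equation of the hyperplane. We
deduce it from the localization theorem for loop rotation on a projective line.

Several ideas are borrowed. The construction of the functor, the Wakimoto
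filtration and the left inverse to averaging are those of \cite{AB}, and Wakimoto
sheaves are due to Mirkovi\'c. We shorten the construction mainly by never
identifying the associated graded of a central sheaf as a tensor functor. The link
between monodromy and loop rotation is Gaitsgory's; see the appendix to \cite{AB}.
The degree $-1$ argument goes back to Demazure \cite{De}. The root hyperplanes
underlie the braid group action of \cite{B2,BR}, and comparing a functor with
simple reflections on generators is in the spirit of \cite{ABG}.

\subsection{Notation and standard facts}
Let $\Lambda\supset\Lambda^+$ be the weights and dominant weights of $\LT$. Let
$W=\Lambda\rtimes W_f$ be the extended affine Weyl group, with $t_\lambda$ the
class of $t^\lambda$. Let $\fW$ consist of the shortest elements of the cosets
$W_fw$, and let $\kappa(\lambda)$ be the one in $W_ft_\lambda$. The letter $\alpha$
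denotes a simple root of $\LG$, with coroot $\check\alpha$ and reflection
$s_\alpha$. The \emph{height} of $\lambda$ is
$h(\lambda)=\langle\lambda,2\check\rho\rangle$, so $h(\alpha)=2$. For dominant
$\lambda$ one has $\ell(t_\lambda)=h(\lambda)$, and
$\ell(s_\alpha t_\lambda)=h(\lambda)-1$ if $\langle\lambda,\check\alpha\rangle>0$.

The standard, costandard and simple objects of $\cP_I$ attached to the Schubert
cell $\Fl_w$ are $j_{w!}$, $j_{w*}$, $L_w$. We use the following standard facts;
see for instance \cite{AR}.

\begin{enumerate}
\item[(S1)] If $\ell(uv)=\ell(u)+\ell(v)$, then $j_{u!}*j_{v!}\cong j_{uv!}$ and
$j_{u*}*j_{v*}\cong j_{uv*}$. The object $j_{w*}$ is invertible, with inverse
$j_{w^{-1}!}$. Every $j_{u!}*j_{v*}$ is perverse, by Artin's theorem: the
convolution map is affine once either factor is restricted to a cell.

\item[(S2)] For a simple reflection $s$ there are exact sequences
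\[
0\to\delta\to j_{s!}\to L_s\to0,\qquad 0\to L_s\to j_{s*}\to\delta\to0 .
\]
Hence in the Grothendieck ring $[j_{w!}]=[j_{w*}]$, and this class is
multiplicative in $w$. If $\pi_s$ is the $\mathbb P^1$-fibration from $\Fl$ to the
partial flag variety of $s$, then
$X*L_s\cong\pi_s^*\pi_{s*}X[1]\cong\pi_s^!\pi_{s*}X[-1]$. So the functor $-*L_s$ is
self-adjoint.

\item[(S3)] The realization functor $r:D^b(\cP_I)\to D_I$ of \cite{Be1} is
$t$-exact and is the identity on $\cP_I$. Realization commutes with $t$-exact
convolution functors. If a full additive subcategory $\cA\subset\cP_I$ contains
$\delta$ and is stable under $*$, then $r:K^b(\cA)\to D_I$ is monoidal. (In the
$\infty$-categorical enhancement of $D_I$ the mapping spaces of $\cA$ are discrete,
and $K^b(\cA)$ is the stable category freely generated by the additive category
$\cA$.)
\end{enumerate}

For $\lambda\in\Lambda$, let $\cO(\lambda)$ be $\cO_\n$ twisted by the character
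$\lambda$ of $\LB$. For dominant $\lambda$, let
$V_\lambda=H^0(\LG/\LB,\cO(\lambda))$ and let
$B_\lambda:V_\lambda\otimes\cO\to\cO(\lambda)$ be evaluation. For a representation
$E$ of $\LB$, let $N_E$ be the endomorphism of $E\otimes\cO$ whose value at
$x\in\n$ is the action of $x$.

\subsection{Central sheaves and the functor $F$}\label{functor}
Gaitsgory \cite[Theorems 1, 2]{G}, \cite[Appendix]{B1} uses nearby cycles to
construct a monoidal functor $Z:\Rep(\LG)\to D_I$ with the following properties.

\begin{enumerate}
\item[(Z1)] If $X$ is perverse, so is $X*Z(V)$. The sheaf $\pi_*Z(V)$ corresponds
to $V$ under geometric Satake.
\item[(Z2)] There are isomorphisms $\sigma_{V,X}:Z(V)*X\to X*Z(V)$, natural and
multiplicative in $V$ and in $X\in D_I$. For $X=Z(V')$, the map $\sigma_{V,X}$ is
the image of the flip of $V\otimes V'$.
\item[(Z3)] The monodromy is unipotent. Its logarithm $M_V\in\End Z(V)$ is natural
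in $V$, and $M_{V\otimes V'}=M_V*1+1*M_{V'}$.
\end{enumerate}

We trivialize Tate twists and write $Z_\lambda=Z(V_\lambda)$. For dominant
$\mu,\nu$ put $J_{\nu-\mu}=j_{t_{-\mu}!}*j_{t_\nu*}$. By (S1), the \emph{Wakimoto
sheaf} $J_\lambda$ is perverse, invertible and well defined up to isomorphism, and
$J_\lambda*J_\mu\cong J_{\lambda+\mu}$. So the full subcategory $\cA\subset\cP_I$
of objects filtered by Wakimoto sheaves is stable under $*$. Let $D(\cA)$ be the
quotient of $K^b(\cA)$ by the acyclic complexes. These form the kernel of $r$, so
$D(\cA)$ is monoidal; it maps to $D^b(\cP_I)$. We will see that $Z(V)\in\cA$, and
that for dominant $\lambda$ there is a surjection $b_\lambda:Z_\lambda\to J_\lambda$,
unique up to a scalar.

\begin{Prop}\label{PF}
There is a monoidal triangulated functor $F:D^{\LG}(\Nt)\to D(\cA)$ with
\[
F(V\otimes\cO)=Z(V),\quad F(\cO(\lambda))=J_\lambda,\quad F(N_V)=M_V,\quad
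F(B_\lambda)=b_\lambda .
\]
\end{Prop}

This is the functor of \cite{AB}; see Remark \ref{same}.

\subsection{The anti-spherical category}
Let $\pr:\cP_I\to\fP$ be the Serre quotient by the objects $L_w$, $w\notin\fW$.

\begin{Thm}\label{T1}
The functor ${}^f\Phi=\pr\circ F:D^{\LG}(\Nt)\to D^b(\fP)$ is an equivalence.
\end{Thm}

\subsection{The Whittaker category}
Let $N^-$ be the unipotent radical of the Borel subgroup opposite to $B$, and let
$I_u^-\subset G(k[[t]])$ be its preimage. Pulling back an Artin--Schreier sheaf
along a generic character of $N^-$ gives a character sheaf $\mathcal L$ on $N^-$
and on $I_u^-$. The $(I_u^-,\mathcal L)$-equivariant complexes form a full
subcategory $\DIW\subset D(\Fl)$, with perverse heart $\PIW$.

Put $d=\dim G/B$. The $I_u^-$-orbit $\Fl^\lambda$ of $\kappa(\lambda)$ is an affine
space of dimension $d+\ell(\kappa(\lambda))$, and carries an equivariant local
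system of rank one. The other orbits carry none, since their stabilizers contain a
negative simple root subgroup. Let $\Delta_\lambda,\nabla_\lambda\in\PIW$ be the
perverse $!$- and $*$-extensions from $\Fl^\lambda$. Then
$\Hom^\bullet(\Delta_\lambda,\nabla_\mu)$ is $\Ql$ in degree zero for
$\lambda=\mu$, and vanishes otherwise. By the standard argument of
\cite[\S\S3.2--3.3]{BGS}, realization is therefore an equivalence
$D^b(\PIW)\cong\DIW$. Define $\Av:D_I\to\DIW$ by $\Av(X)=\Delta_0*X$.

\begin{Thm}\label{T2}
The functor $\Av$ is $t$-exact and induces an equivalence $\fP\to\PIW$.
\end{Thm}

\begin{Thm}\label{T3}
The functor $\Phi=\Av\circ\, r\circ F:D^{\LG}(\Nt)\to\DIW$ is an equivalence.
\end{Thm}

\section{Averaging and the anti-spherical quotient}\label{comparison}

This section gives one half of Theorem \ref{T2}. The other half will follow from
Theorem \ref{T3}.

\begin{Prop}\label{Pleft}
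The functor $\Av$ is $t$-exact and induces a functor
$\overline{\Av}:\fP\to\PIW$, which has a left inverse.
\end{Prop}

\begin{Lem}\label{LAv}
a) For simple $s\in W_f$ we have $\pi_{s*}\Delta_0=0$. For $w\notin\fW$ we have
$\Av(L_w)=0$.

b) For $w\in W_ft_\lambda$ we have $\Av(j_{w!})\cong\Delta_\lambda$ and
$\Av(j_{w*})\cong\nabla_\lambda$.
\end{Lem}

\begin{proof}
a) A fibre of $\pi_s$ that meets $\Fl^0=N^-B/B$ meets it in an affine line on which
$\mathcal L$ is a nontrivial Artin--Schreier sheaf. So $\pi_{s*}\Delta_0=0$ and
$\Delta_0*L_s=0$. If $w\notin\fW$, then $sw<w$ for such an $s$, and $L_w[1]$ is a
summand of $L_s*L_w$.

b) No other orbit in $G/B$ carries an equivariant local system, so
$\Delta_0=\nabla_0$. By (a) and (S2),
$\Delta_0*j_{u!}\cong\Delta_0\cong\Delta_0*j_{u*}$ for $u\in W_f$. We may therefore
take $w=\kappa(\lambda)$. Then the convolution map is an isomorphism from the
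twisted product of $\Fl^0$ and $\Fl_w$ onto $\Fl^\lambda$.
\end{proof}

\subsection*{Proof of Proposition \ref{Pleft}}
The two halves of the $t$-structure on $D_I$ are generated under extensions by the
$j_{w!}[i]$ and by the $j_{w*}[-i]$, $i\geq0$. So Lemma \ref{LAv} shows that $\Av$
is $t$-exact and that $\overline{\Av}$ exists.

Let $\Gamma:D(\Fl)\to D_I$ be $*$-averaging, the right adjoint of the forgetful
functor. By base change it commutes with right convolution. Put
$\Xi=\Gamma(\Delta_0)[d]$, a complex supported on $G/B$. Adjunction and Lemma
\ref{LAv}(a) give
\[
\Hom^\bullet(\delta,\Xi)=\Ql\ \text{ in degree }0,\qquad
\Hom^\bullet(L_w,\Xi)=0\quad(1\ne w\in W_f).
\]
Thus $\Xi$ lies in perverse degrees $\geq0$, and $\Theta=\pH^0(\Xi)$ is an
injective hull of $\delta$ in the category $\cP_0\subset\cP_I$ of sheaves supported
on $G/B$.

We claim that $\delta$ occurs only once in $\Theta$. Let $\cQ$ be the Serre
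quotient of $\cP_0$ by the $L_w$, $w\neq1$. The complexes on $G/B$ built from these
$L_w$ form a two-sided ideal for convolution. So $\cQ$ inherits a monoidal
structure, which is exact in each variable because the only simple object is the
unit. The image of $\Theta$ is an injective hull of the unit, so $\cQ$ is the
category of finite-dimensional modules over a finite-dimensional algebra. In
characteristic zero, any such category with a biexact monoidal structure and simple
unit satisfies $\Ext^1(1,1)=0$ \cite[Theorem 4.4.1]{EGNO}. (The tensor powers of a
nonsplit self-extension of the unit would have unbounded Loewy length.) Hence $\cQ$
is semisimple, and the claim follows.

The cone $C$ of $\delta\to\Xi$ is thus an iterated extension of shifts of the
$L_w$, $1\neq w\in W_f$, and of the $\delta[-i]$, $i>0$. Let $Y\in\cP_I$. For such
$w$, the complex $L_w*Y$ is equivariant for the parahoric subgroup of a simple
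$s\in W_f$, so $\pr$ kills its perverse cohomology. Hence $\pr\pH^i(C*Y)=0$ for
$i\leq0$. We get isomorphisms, natural in $Y$,
\[
\pr(Y)\cong\pr\pH^0(\Xi*Y)\cong\pr\pH^d\,\Gamma(\Av Y).
\]
So $\pr\circ\,\pH^d\circ\Gamma$ is a left inverse to $\overline{\Av}$. \qed

\section{Construction of $F$}

\subsection{Plan}
Put $H=\LG\times\LT$. The $\LT$-torsor $\Nh=\LG\times^{\LU}\n$ over $\Nt$ is open
in an affine $H$-scheme $\Spec A$. We define the functor on free equivariant
$A$-modules, using $Z$, $J_\lambda$, $M_V$ and $b_\lambda$. We then check that it
kills the complexes supported off $\Nh$.

\subsection{The Wakimoto filtration}
Put $\cW_\lambda=\Av(J_\lambda)$. This is a perverse sheaf, equal to
$\nabla_\lambda$ for dominant $\lambda$. By (S2) and Lemma \ref{LAv},
\begin{equation}\label{class}
[J_\lambda]=[j_{t_\lambda!}],\qquad[\cW_\lambda]=[\Delta_\lambda]
\end{equation}
in the Grothendieck groups, for all $\lambda$.

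\begin{Lem}\label{Lorth}
We have $\End(J_\lambda)=\Ql=\Hom^\bullet(\cW_\lambda,\cW_\lambda)$. If
$\lambda\neq\mu$ and $h(\lambda)\leq h(\mu)$, then
$\Hom^\bullet(J_\lambda,J_\mu)=0=\Hom^\bullet(\cW_\lambda,\cW_\mu)$.
\end{Lem}

\begin{proof}
After convolving with some $J_\nu$ we may assume that $\lambda$ and $\mu$ are
strictly dominant. The objects are then $*$-extensions from orbits of dimensions
$h(\lambda)$ and $h(\mu)$. If $\lambda\neq\mu$, the second orbit does not meet the
closure of the first.
\end{proof}

\begin{Lem}\label{Lfilt}
Every $Z(V)$ lies in $\cA$. For dominant $\lambda$ there is a surjection
$b_\lambda:Z_\lambda\to J_\lambda$ whose kernel is filtered by sheaves $J_\mu$ with
$h(\mu)<h(\lambda)$.
\end{Lem}

\begin{proof}
Let $S\subset W$ index the cells in the support of $Z(V)$. Since
$IwIvI\subset\bigcup_{v'\le v}Iwv'I$, and likewise on the other side, the nonzero
stalks of $j_{w!}*Z(V)\cong Z(V)*j_{w!}$ lie on cells indexed by $wS\cap Sw$. Take
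$w=t_{-\nu}$, with $\nu$ dominant and far from the walls. An equality
$t_{-\nu}\cdot t_\mu u=t_{\mu'}u'\cdot t_{-\nu}$, with $t_\mu u,\,t_{\mu'}u'\in S$
and $u,u'\in W_f$, gives $\nu-u\nu=\mu-\mu'$, which forces $u=1$. So $wS\cap Sw$
consists of antidominant translations. As $Z(V)*J_{-\nu}$ is perverse, it is an
iterated extension of objects $j_{t_\mu!}[i]=J_\mu[i]$, with $\mu$ antidominant and
$i\geq0$.

Consequently, for $\nu'$ dominant enough, $Z(V)*J_{\nu'}$ is an iterated extension
of objects $j_{t_\mu*}[i]$, with $\mu$ dominant and $i\geq0$. Its costalks
therefore lie on the cells of dominant translations, in perverse degrees $\leq0$.
It is also perverse, so they lie in degree $0$. Hence it is filtered by sheaves
$j_{t_\mu*}=J_\mu$, in order of increasing height. Convolving with $J_{-\nu'}$
gives a filtration of the same kind on $Z(V)$.

Finally, apply $\pi_*$ and use \eqref{class} and (Z1). The multiplicity of $J_\mu$
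in $Z_\lambda$ is, up to sign, the Euler characteristic of the stalk at $t^\mu$ of
the intersection complex of $\overline{\Gr_\lambda}$. It is $1$ for $\mu=\lambda$,
and for $\mu\neq\lambda$ it vanishes unless $h(\mu)<h(\lambda)$.
\end{proof}

By Lemma \ref{Lorth}, $b_\lambda$ spans $\Hom(Z_\lambda,J_\lambda)$. Since
$M_{V_\lambda}$ is nilpotent, it follows that
\begin{equation}\label{bM}
b_\lambda\circ M_{V_\lambda}=0 .
\end{equation}
The kernel of $b_\lambda$ lies in $\cA$, so $b_\lambda$ stays surjective after
convolution with any object of $\cA$.

Let $m_{\lambda,\mu}:V_\lambda\otimes V_\mu\to V_{\lambda+\mu}$ be the
multiplication of the ring $R=\cO(\LG/\LU)=\bigoplus V_\lambda$. The other summands
of $V_\lambda\otimes V_\mu$ have highest weights of smaller height, so
$\Hom(Z_\lambda*Z_\mu,J_{\lambda+\mu})$ is one-dimensional. Fix the $b_\lambda$,
with $b_0=1$. There is then a unique isomorphism
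$J_\lambda*J_\mu\cong J_{\lambda+\mu}$ under which
\begin{equation}\label{plucker}
b_\lambda*b_\mu=b_{\lambda+\mu}\circ Z(m_{\lambda,\mu}).
\end{equation}
These isomorphisms are associative because $m$ is. They make
$\lambda\mapsto J_\lambda$ a monoidal functor on $\Lambda^+$. Its values are
invertible, so it extends to the group $\Lambda$. Using $\sigma$, we obtain a
monoidal functor
\[
\Fb:\Rep(H)\to\cA,\qquad \Fb(V\otimes\lambda)=Z(V)*J_\lambda .
\]

\subsection{Extension to free modules}
For $E,E'\in\Rep(H)$, let $\beta_{E,E'}:\Fb(E)*\Fb(E')\to\Fb(E')*\Fb(E)$ be the
image of the flip.

\begin{Lem}\label{Lsym}
The isomorphisms $\beta$ are natural with respect to all morphisms in $\cA$ between
objects of the form $\Fb(E)$.
\end{Lem}

\begin{proof}
Since $\beta_{E',E}=\beta_{E,E'}^{-1}$, it is enough to treat the second variable.
By multiplicativity we may assume that $E$ is a representation $V$ of $\LG$ or a
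dominant character $\mu$ of $\LT$. In the first case
$\beta_{V,E'}=\sigma_{V,\Fb(E')}$ is natural by (Z2). The second case follows from
the first, the surjectivity of $b_\mu*1$, and the identity
\[
\beta_{\mu,E'}\circ(b_\mu*1)=(1*b_\mu)\circ\beta_{V_\mu,E'} .
\]
To prove the identity we may again assume that $E'\in\Rep(\LG)$ or
$E'=\lambda\in\Lambda^+$. For $E'\in\Rep(\LG)$ it is the naturality of
$\sigma_{E',-}$. For $E'=\lambda$, precompose with the surjection $1*b_\lambda$. By
\eqref{plucker} and (Z2), the identity becomes the commutativity of $m$.
\end{proof}

For a commutative $H$-algebra $A$, let $\Free(A)$ be the category of equivariant
modules $E\otimes A$, $E\in\Rep(H)$. Regard $\cO(H)$ as an algebra in the
ind-completion of $\Rep(H)$, and put $A'=\Hom(\delta,\Fb(\cO(H)))$. This is an
$H$-algebra, and it is commutative by Lemma \ref{Lsym}. Since $\Rep(H)$ is rigid
and semisimple,
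\[
\Hom(\Fb(E),\Fb(E'))=(E^*\otimes E'\otimes A')^H ,
\]
compatibly with composition and tensor products. So $\Fb$ extends to a fully
faithful monoidal functor $\Free(A')\to\cA$.

By (Z3), the $M_V$ form a derivation of the tensor functor $V\mapsto V\otimes A'$.
By Tannaka duality they are the action of an invariant element of $\Lg\otimes A'$,
that is, of an equivariant homomorphism $\cO(\Lg)\to A'$. The $b_\lambda$ give maps
$V_\lambda\to A'$, which by \eqref{plucker} form an equivariant homomorphism
$R\to A'$.

The maps $N_V$ and $B_\lambda$ make sense over $R\otimes\cO(\Lg)$. Let $A$ be the
quotient of this ring by the matrix entries of all $B_\lambda\circ N_{V_\lambda}$.
By \eqref{bM} we obtain a homomorphism $A\to A'$. Hence we have a monoidal functor
\[
\Ft:\Free(A)\to\cA,\qquad \Ft(N_V)=M_V,\quad\Ft(B_\lambda)=b_\lambda ,
\]
which we extend to bounded homotopy categories.

\subsection{Descent to $\Nt$}
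At the base point of $\LG/\LU$, the linear equations $B_\lambda\circ x=0$ cut out
$\n\subset\Lg$. So the part of $\Spec A$ over the open set $\LG/\LU\subset\Spec R$
is $\Nh$. Fix a strictly dominant $\eta$, and let
$\phi:V_\eta\otimes(-\eta)\otimes A\to A$ be the twist of $B_\eta$. Its image
$\mathfrak a$ is an ideal defining the complement of $\Nh$. Let $K=K^b(\Free(A))$,
and let $K_0\subset K$ consist of the complexes that are acyclic on $\Nh$.

\begin{Lem}\label{Lloc}
a) The $\cO(\lambda)$ generate $D^{\LG}(\Nt)$ as a triangulated category.

b) If $C\in K_0$, then $\phi^{\otimes n}\otimes1_C=0$ for large $n$.

c) Restriction to $\Nh$ is a monoidal equivalence $K/K_0\to D^{\LG}(\Nt)$.
\end{Lem}

\begin{proof}
a) Since $\n$ is smooth, the $\LB$-equivariant vector bundles generate. Such a
bundle is a free module over $\Sym\n^*$, graded by height, and $\n^*$ has positive
degrees. A weight vector of least height is $\LU$-invariant and belongs to a
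homogeneous basis. It spans a subbundle $\cO(\lambda)$, and we induct on the rank.

b), c) Free modules are projective, so $K$ is a full subcategory of
$D=D^b\Coh^H(\Spec A)$. As for any open subscheme,
$D^{\LG}(\Nt)=D^b\Coh^H(\Nh)$ is the quotient of $D$ by the subcategory $D_0$ of
complexes acyclic on $\Nh$. Moreover, each object of $D_0$ is represented by a
bounded complex $C$ killed by some $\mathfrak a^n$. This gives (b).

A morphism from $P\in K$ to such a $C$ is a chain map, so it factors as
\[
P\to\mathrm{Kos}\otimes P\to P/\mathfrak a^nP\to C ,
\]
where $\mathrm{Kos}$ is the Koszul complex of $\phi^{\otimes n}$. Since
$\mathrm{Kos}\otimes P\in K_0$, Verdier's criterion shows that $K/K_0\to D/D_0$ is
fully faithful. It is essentially surjective by (a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{PF}]
By Lemma \ref{Lloc}(c), we must show that $X=r\Ft(C)$ vanishes for $C\in K_0$. Take
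$n$ as in Lemma \ref{Lloc}(b). By Lemma \ref{Lfilt}, the map
$f=\Ft(\phi^{\otimes n}):(Z_\eta*J_{-\eta})^{*n}\to\delta$ is surjective, and its
kernel $Y$ is filtered by Wakimoto sheaves of negative height. As $f*1_X=0$, the
object $X$ is a summand of $Y*X[1]$, and hence of $Y^{*m}*X[m]$ for every $m$. But
$X$ is built from finitely many shifted Wakimoto sheaves. For large $m$, all those
in $Y^{*m}*X$ have smaller height than all those in $X$. Then
$\Hom^\bullet(Y^{*m}*X,X)=0$ by Lemma \ref{Lorth}, so $X=0$.
\end{proof}

\begin{Rem}\label{same}
In \cite{AB} the isomorphisms $J_\lambda*J_\mu\cong J_{\lambda+\mu}$ are fixed
first, and the $b_\lambda$ are normalized to satisfy \eqref{plucker}. This is one
of our choices. Rescaling the $b_\lambda$ replaces the data by isomorphic data, and
the data determine the map $A\to A'$. So $F$ is the functor defined there.
\end{Rem}

\section{Proof of the theorems}

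\subsection{The rank one statement}
Since $r\circ F$ is monoidal, we have isomorphisms
\begin{equation}\label{module}
\Phi(\cG\otimes\cO(\lambda))\cong\Phi(\cG)*J_\lambda,\qquad
\Phi(\cG\otimes V)\cong\Phi(\cG)*Z(V),
\end{equation}
natural in $\cG$. Also $\Phi(\cO(\lambda))=\cW_\lambda$ and $\cW_0=\Delta_0$.

For a simple root $\alpha$, let $x_\alpha\in\n^*$ be the coordinate of weight
$\alpha$. Its zero set $\n_\alpha$ is the nilradical of the Lie algebra of the
minimal parabolic subgroup $\check P_\alpha\supset\LB$. Write $\cO_\alpha$ for the
structure sheaf of $\n_\alpha$. For each $\nu$ there is an exact sequence
\begin{equation}\label{hyper}
0\to\cO(\nu)\xrightarrow{\ x_\alpha\ }\cO(\nu-\alpha)\to\cO_\alpha(\nu-\alpha)\to0 .
\end{equation}

\begin{Prop}\label{Pkey}
If $\nu$ is dominant and $\langle\nu,\check\alpha\rangle=1$, then
$\Phi(\cO_\alpha(\nu-\alpha))\cong\nabla_\nu*L_{s_\alpha}$.
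\end{Prop}

We first deduce Theorem \ref{T3} from this.

\subsection{Proof of Theorem \ref{T3}}
\emph{Full faithfulness.} We may assume that $G$ is adjoint. Indeed, $\Fl$ maps by
a universal homeomorphism onto a union of components of the affine flag variety of
$G_{\rm ad}$, compatibly with convolution, $Z$ and $M$. On the dual side,
$D^{\LG}(\Nt)$ is a direct factor of the category for the simply connected cover of
$\LG$. So $\Phi$ is a restriction of the functor for $G_{\rm ad}$.

Call $\cG\in D^{\LG}(\Nt)$ \emph{good} if
\[
\Hom^\bullet(\cO,\cG)\to\Hom^\bullet(\Delta_0,\Phi(\cG))
\]
is bijective. Good objects form a triangulated subcategory. By \eqref{module} and
Lemma \ref{Lloc}(a), it suffices to show that every $\cO(\lambda)$ is good.

Suppose that $h(\lambda)\geq0$. The space
$\Hom^\bullet(\cO,\cO(\lambda))=H^\bullet(\LB,\Sym\n^*\otimes\lambda)$ is computed
by the complex $(\bigwedge^\bullet\n^*\otimes\Sym\n^*\otimes\lambda)^{\LT}$. The
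weights of $\n^*$ have positive height, so this complex is zero for $\lambda\neq0$,
and is spanned by the identity for $\lambda=0$. Lemma \ref{Lorth} gives the same
answer for $\Hom^\bullet(\cW_0,\cW_\lambda)$. So $\cO(\lambda)$ is good.

Now let $h(\lambda)<0$, and assume that all line bundles of greater height are
good. Choose $\alpha$ with $\langle\lambda,\check\alpha\rangle\leq-1$, and put
$s=s_\alpha$. As $G$ is adjoint, there is a dominant $\nu$ whose pairing with
$\check\alpha$ is $1$ and whose pairings with the other simple coroots are as large
as we wish. We can thus make $\lambda-\nu+\alpha$ antidominant. Let $V$ be the
irreducible representation with this lowest weight, and put
\[
\cG=\cO_\alpha(\nu-\alpha)\otimes V .
\]
Then $\cG$ is good, because both spaces vanish. On the coherent side,
$\cO(\n_\alpha)\otimes V$ is a $\check P_\alpha$-module, and the line bundle
$\nu-\alpha$ has degree $-1$ on $\check P_\alpha/\LB=\mathbb P^1$. Hence
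\[
\Hom^\bullet(\cO,\cG)=H^\bullet\big(\LB,\cO(\n_\alpha)\otimes V\otimes(\nu-\alpha)\big)=0 .
\]
On the constructible side, Proposition \ref{Pkey} and centrality give
$\Phi(\cG)\cong\nabla_\nu*Z(V)*L_s$. Hence
\[
\Hom^\bullet(\Delta_0,\Phi(\cG))=\Hom^\bullet(\Delta_0*L_s,\nabla_\nu*Z(V))=0 .
\]
By \eqref{hyper}, $\cG$ is the cone of a map
$V\otimes\cO(\nu)\to V\otimes\cO(\nu-\alpha)$. Both bundles are filtered by line
bundles. Among all of these, $\cO(\lambda)$ occurs exactly once, and the others
have greater height. So $\cO(\lambda)$ is good, which completes the induction.

\emph{Essential surjectivity.} By \eqref{class}, the perverse sheaf $\cW_\lambda$
has the same composition factors as $\Delta_\lambda$. These are the simple object
attached to $\Fl^\lambda$, once, and simple objects with smaller support. By
induction on the support, the triangulated subcategory generated by the
$\cW_\lambda$ contains every simple object, so it is $\DIW$. \qed

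\subsection{Proof of Proposition \ref{Pkey}}
Let $\Gm$ act on $\Fl$ by loop rotation, $t\mapsto zt$. The following lemma is all
that we use about the monodromy beyond (Z3).

\begin{Lem}\label{Lrot}
Every quotient of the perverse sheaf $\coker\Av(M_V)$ is $\Gm$-equivariant.
\end{Lem}

\begin{proof}
Carry out the construction of \cite[\S2]{G} over the curve $\mathbb A^1$. Dilations
of the curve act on Gaitsgory's family, and induce loop rotation on its special
fibre $\Fl$. The sheaf $Z(V)$ is the nearby cycles of a perverse sheaf $\mathcal S$
on the complement of that fibre. By its construction in \emph{loc.\ cit.},
$\mathcal S$ is equivariant for dilations. Let $i$ and $j$ be the inclusions of the
fibre and of its complement. The standard triangle \cite{Be2}
\[
i^*j_*\mathcal S[-1]\to Z(V)\xrightarrow{M_V}Z(V)\to i^*j_*\mathcal S
\]
shows that $\coker M_V=\pH^0(i^*j_*\mathcal S)$, which is equivariant.

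The exact functor $\Av$ is $X\mapsto a_!(\mathcal L\boxtimes X)[d]$, where
$a:N^-\times\Fl\to\Fl$ is the action. It preserves equivariance, because $N^-$
commutes with loop rotation. Finally, $\Gm$ is connected, so quotients of
equivariant perverse sheaves are equivariant \cite[4.2.6]{BBD}.
\end{proof}

Put $s=s_\alpha$, so that $s\nu=\nu-\alpha$, and put $Y=\nabla_\nu*L_s$. By
\eqref{hyper}, we must identify $Y$ with the cone of
$\Phi(x_\alpha):\cW_\nu\to\cW_{s\nu}$.

\smallskip
\emph{Step 1: every nonzero map $\cW_\nu\to\cW_{s\nu}$ has cone $Y$.}
The element $w=st_\nu$ has length $h(\nu)-1$, so $j_{w*}\cong j_{s!}*J_\nu$. Its
square is the translation by the dominant weight $s\nu+\nu=2\nu-\alpha$, of length
$2\ell(w)$. Therefore $J_{s\nu}*J_\nu\cong j_{w*}*j_{w*}$. Cancelling $J_\nu$ gives
the Bernstein relation $J_{s\nu}\cong j_{s!}*J_\nu*j_{s!}$. Since
$\Delta_0*j_{s!}\cong\Delta_0$, we get $\cW_{s\nu}\cong\nabla_\nu*j_{s!}$, and (S2)
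gives a triangle
\begin{equation}\label{tri}
\cW_\nu\xrightarrow{\ \iota\ }\cW_{s\nu}\to Y\to\cW_\nu[1].
\end{equation}
In particular $Y\neq0$, by \eqref{class}.

The map $\pi_s$ sends $\Fl^\nu$ onto an orbit $\Omega$, with fibres that are points
or affine lines. So $\nabla'=\pi_{s*}\nabla_\nu$ is the $*$-extension of a shifted
equivariant local system on $\Omega$, which is nonzero because $Y\ne0$. For any
$X$, (S2) gives
\begin{equation}\label{adj}
\Hom^\bullet(X,Y)=\Hom^\bullet(\pi_{s*}X,\nabla'[-1]).
\end{equation}
As $\nabla'$ has no negative self-extensions, $\Hom(\cW_\nu,Y)=0$. By \eqref{tri},
$\iota$ therefore spans $\Hom(\cW_\nu,\cW_{s\nu})$.

It remains to prove that $\Phi(x_\alpha)\neq0$.

\smallskip
\emph{Step 2: a perverse sheaf with no cohomology on a line.}
Let $E$ be the two-dimensional $\LB$-quotient of $V_\nu$ with weights $\nu$ and
$s\nu$, and put $X=\Phi(E\otimes\cO)$. This is an extension of $\cW_\nu$ by
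$\cW_{s\nu}$. The map $q:\Av(Z_\nu)\to X$ is a surjection of perverse sheaves. Its
kernel is filtered by sheaves $\cW_\mu$ with $\mu\neq s\nu$ and
$h(\mu)\leq h(s\nu)$. For these, $\Hom^\bullet(\cW_\mu,Y)=0$ by \eqref{tri} and
Lemma \ref{Lorth}. Also $\Hom^\bullet(\Av(Z_\nu),Y)=0$, since $-*L_s$ is
self-adjoint and
\[
\Av(Z_\nu)*L_s\cong\Delta_0*L_s*Z_\nu=0 .
\]
Hence $\Hom^\bullet(X,Y)=0$. An equivariant complex on $\Omega$ is a sum of shifts
of one local system, so \eqref{adj} shows that $\pi_{s*}X$ vanishes on $\Omega$.
Let $y\in\Fl^\nu$ be the point $\kappa(\nu)$, and let $C\cong\mathbb P^1$ be the
fibre of $\pi_s$ through $y$. We have shown that
\begin{equation}\label{acyc}
H^\bullet(C,X)=0 .
\end{equation}
On the other hand $[X]=[\Delta_\nu]+[\Delta_{s\nu}]$, so the stalk of $X$ at $y$
has Euler characteristic $\pm1$.

\smallskip
\emph{Step 3: $X$ is not $\Gm$-equivariant.}
Write $y=ut^\nu I$ with $u\in G$. Then $C=\{ut^\nu gI:\ g\in P_s\}$, where
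$P_s\subset G$ is the minimal parabolic subgroup of $s$. Rotation by $z$ replaces
$g$ by $\nu(z)g$. Since $\langle\nu,\check\alpha\rangle=1$, the group $\Gm$ has two
fixed points on $C$, one of them $y$, and acts freely on their complement.

Suppose that $X$ is equivariant, and invert the generator of
$H^2_{\Gm}(\mathrm{pt})$. By the localization theorem, $H^\bullet_{\Gm}(C,X)$
becomes the direct sum of the localized equivariant cohomologies of $X$ at the two
fixed points. The summand at $y$ is nonzero, because the stalk there has nonzero
Euler characteristic. But \eqref{acyc} forces $H^\bullet_{\Gm}(C,X)=0$, a
contradiction.

\smallskip
\emph{Step 4: conclusion.}
The endomorphism $N_E$ is a multiple of the composite
\[
E\otimes\cO\to\cO(\nu)\xrightarrow{\ x_\alpha\ }\cO(s\nu)\to E\otimes\cO .
\]
If $\Phi(x_\alpha)$ were zero, we would have
$q\circ\Av(M_{V_\nu})=\Phi(N_E)\circ q=0$. Then $X$ would be a quotient of
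$\coker\Av(M_{V_\nu})$, hence equivariant by Lemma \ref{Lrot}. This contradicts
Step 3. \qed

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
Identify $\DIW$ with $D^b(\PIW)$. By (S3),
$\Phi\cong D^b(\overline{\Av})\circ{}^f\Phi$. Since $\Phi$ is an equivalence and
$\overline{\Av}$ is exact, the restriction of $H^0\circ{}^f\Phi\circ\Phi^{-1}$ to
$\PIW$ is a right inverse to $\overline{\Av}$. Proposition \ref{Pleft} gives a left
inverse. So $\overline{\Av}$ is an equivalence, which is Theorem \ref{T2}. Then
${}^f\Phi\cong D^b(\overline{\Av})^{-1}\circ\Phi$ is an equivalence, which is
Theorem \ref{T1}. \qed

\end{document}
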